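\documentclass[final]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\dr}{\mathbin{\sharp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Continuity of Matrices Realizing a Field of Values]{Continuity of Matrices Realizing a Field of Values, and the Lax Conjecture with Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field of values of an $n$-by-$n$ matrix $A=H+iK$ is governed by its Kippenhahn polynomial $\kappa(A)=\det(tI-xH-yK)$. By the Helton--Vinnikov theorem, formerly the Lax conjecture, every hyperbolic ternary form arises in this way. We determine for which $n$ this theorem is stable under perturbation of the form. The multi-valued inverse $\kappa^{-1}$ is strongly continuous at every square-free form, however singular its curve may be. It is strongly continuous everywhere if and only if $n\le5$, and weakly continuous everywhere if and only if $n\le7$. For $n\ge8$ the Lax conjecture fails with parameters: there is a smooth path of hyperbolic forms that does not lift to a continuous path of matrices, even after the forms are raised to any power below $2^{n^2/16-O(n)}$.
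\end{abstract}

\maketitle

\section{Introduction}

The \textit{field of values} of $A\in M_n(\C)$,
\[ F(A)=\{v^*Av\colon v\in\C^n,\ v^*v=1\}, \]
gives rise to two inverse problems. One may fix $A$ and ask for the vectors realizing a given point, or one may ask for the matrices realizing a given field. In both cases the solution is multi-valued, and one wants to know whether a small change in the data can be met by a small change in the solution.

Let $f\colon Y\to X$ be a continuous surjection. It is \textit{open at} $y$ if it maps neighborhoods of $y$ to neighborhoods of $f(y)$. As in \cite{CJKLS}, we call $f^{-1}$ \textit{strongly continuous} at $x$ if $f$ is open at every point of $f^{-1}(x)$, and \textit{weakly continuous} at $x$ if $f$ is open at one such point at least. For the first problem, Corey, Johnson, Kirk, Lins and Spitkovsky \cite{CJKLS} proved strong continuity on the interior of $F(A)$, and found that strong and weak continuity first fail for $n=3$ and $n=4$, respectively. The exceptional points were identified in \cite{LLS}; selections and operators are treated in \cite{LPa,LS}.

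This paper is about the second problem. Write $A=H+iK$ with $H,K$ Hermitian, and let
\[ \kappa(A)=\det(tI-xH-yK) \]
be the \textit{Kippenhahn polynomial} \cite{Kip}. Its largest root in $t$ is the support function of $F(A)$, and to know $\kappa(A)$ is the same as to know all the higher rank fields of values of $A$ \cite{GW}. It belongs to the set $\Hyp_n$ of \textit{hyperbolic} forms: real forms $p(t,x,y)$ of degree $n$, monic in $t$, with only real roots $t$ for real $x,y$. Helton and Vinnikov \cite{HV} proved that
\[ \kappa\colon M_n(\C)\longrightarrow\Hyp_n \]
is onto, even with $H,K$ real. This settled a conjecture of Lax \cite{Lax,LPR} and led to a description of all fields of values of matrices \cite{HS}.

Call $p$ \textit{smooth} if it is square-free and the complex projective curve $C_p=\{p=0\}$ is nonsingular. Over smooth forms the fibers of $\kappa$ were described by Vinnikov \cite{Vin}, and Leykin and Plaumann \cite{LPl} showed that the normalized symmetric solutions form an unramified covering, so that paths can be lifted. Singular forms are usually reached by passing to a convergent subsequence, as in \cite{PV}, and this gives no control over the limit. We know of no earlier study of the continuity of $\kappa^{-1}$ at such forms.

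To control these limits is exactly what is needed. A \textit{limit fiber} over $p\in\Hyp_n$ is the Hausdorff limit $\Lim$ of a sequence of fibers $\kappa^{-1}(p_j)$, where $p_j\in\Hyp_n$ are smooth and $p_j\to p$. Since $\kappa$ is proper and onto, limit fibers exist. Each is a nonempty compact subset of $\kappa^{-1}(p)$, invariant under unitary similarity.

\begin{prop}\label{limit}
If $A$ belongs to every limit fiber over $\kappa(A)$, then $\kappa$ is open at $A$.
\end{prop}
\begin{proof}
Otherwise the compact image of some closed ball about $A$ is not a neighborhood of $\kappa(A)$. Smooth forms are dense in $\Hyp_n$ (\cite{Nuij}, see \cite[Proposition 1.1]{LPl}), so there are smooth $p_j\to\kappa(A)$ outside this image. A subsequence gives a limit fiber missing $A$.
\end{proof}

In Section~\ref{section:main} we state our results and develop a method for moving inside a limit fiber. It yields strong continuity at all square-free forms, and weak continuity at many others. The remaining forms have repeated factors, and so belong to the setting of Kippenhahn's conjecture \cite{Sha,LSS}. In Section~\ref{section:further} we show that continuity can fail at such forms, and find the exact sizes at which it begins to do so.

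\section{Main results}\label{section:main}

An irreducible form is called \textit{rational} if its curve has geometric genus zero.

\begin{thm}\label{main}
The inverse of $\kappa\colon M_n(\C)\to\Hyp_n$ is
\begin{itemize}
\item[(i)] strongly continuous at every square-free form;
\item[(ii)] weakly continuous at every form whose repeated irreducible factors are rational;
\item[(iii)] strongly continuous on all of $\Hyp_n$ if and only if $n\le5$;
\item[(iv)] weakly continuous on all of $\Hyp_n$ if and only if $n\le7$.
\end{itemize}
\end{thm}

The failure in (iv) is visible along a smooth path, and powers of moderate size do not repair it.

\begin{thm}\label{path}
Let $n\ge8$, $d=\lfloor n/2\rfloor$ and $g=(d-1)(d-2)/2$. There is a $C^\infty$ path $s\mapsto p_s$ in $\Hyp_n$ with the following property. If $A(s)\in M_{nk}(\C)$ is continuous at $s=0$ and $\kappa(A(s))=p_s^k$ for all small $s$, then $4k^2\ge2^g$. In particular, $k>1$.
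\end{thm}

We prove (i) and (ii) here, and the rest in Section~\ref{section:further}. Unitary similarity is denoted by $\cong$. A function is holomorphic on a closed set if it is so on a neighborhood of that set. Put
\[ P_A(w)=A+wA^*,\qquad \hat p(w,\mu)=p\bigl(\mu,\,1+w,\,i(1-w)\bigr). \]
Then $\kappa(A)=p$ means that $\det(\mu I-P_A(w))=\hat p(w,\mu)$. The function $w$ maps $C_p$ onto the Riemann sphere $\P^1$. The real points of $C_p$ are those over $|w|=1$, and complex conjugation covers $w\mapsto1/\bar w$. On the unit circle
\begin{equation}\label{sym} P_A(w)^*=\bar wP_A(w), \end{equation}
so $P_A(w)$ is normal there. Conversely, comparison of Fourier coefficients shows that every matrix function holomorphic on $|w|\le1$ and satisfying \eqref{sym} is of the form $P_A$.

Given $p\in\Hyp_n$, let $q$ be the product of its distinct monic irreducible factors; these are again hyperbolic. By normality on the circle, $\hat q(w,P_A(w))=0$ identically whenever $\kappa(A)=p$. Let $\Delta(w)$ be the discriminant of $\hat q$ in $\mu$. We work with a circle $\Gamma=\{|w|=\rho\}$, where $0<\rho<1$ is any number such that $\Delta$ has no zeros in $\rho\le|w|<1$. A \textit{loop} is an invertible matrix function holomorphic on $\Gamma$. Loops converge if they do so uniformly on a fixed neighborhood of $\Gamma$.

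The next factorization, and the dressing action built on it, come from the theory of integrable systems; see \cite{BP}. Spectral factorization was used to construct determinantal representations in \cite{GKVW}.

\begin{lemma}\label{factor}
Every loop $G$ has a factorization $G=R^{-1}U$, where $R$ is holomorphic and invertible on $|w|\le\rho$, and $U$ is holomorphic and invertible on $\rho\le|w|\le1$ and unitary on $|w|=1$. It is unique up to a constant unitary left factor in $R$ and $U$. If $R(0)$ is taken positive definite, it depends continuously on $G$.
\end{lemma}
\begin{proof}
We use two classical factorizations \cite{CG}. By Birkhoff's theorem, $G=G_+T$, with $G_+$ holomorphic and invertible on $|w|\le\rho$ and $T$ holomorphic and invertible on $\rho\le|w|<\infty$. On the unit circle the positive definite function $(TT^*)^{-1}$ equals $W^*W$, with $W$ holomorphic and invertible on $|w|\le1$. Take $U=WT$ and $R=WG_+^{-1}$. Two factorizations differ by a function holomorphic and invertible on $|w|\le1$ and unitary on the boundary, hence constant.

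If $G_j\to R^{-1}U$, then $RG_jU^{-1}\to I$, so it suffices to prove continuity at $I$. There it holds because both classical factorizations of a function close to $I$ in the Wiener algebra can be made with factors close to $I$.
\end{proof}

A loop $G$ is \textit{admissible} for $B$ if $N=GP_BG^{-1}$ extends holomorphically to $|w|\le\rho$. Then $UP_BU^{-1}=RNR^{-1}$ is holomorphic on $|w|\le1$ and satisfies \eqref{sym}. It therefore equals $P_{G\dr B}$, where
\[ G\dr B=R(0)N(0)R(0)^{-1} \]
and $R(0)$ is taken positive definite. This operation preserves $\kappa$, respects direct sums, and is jointly continuous in $G$ and $B$. Multiplying $G$ on the left by a function holomorphic and invertible on $|w|\le\rho$ changes $G\dr B$ only by a unitary similarity.

Let $\kappa(B)=p$, and let $h$ be holomorphic and zero-free on the part of $C_q$ over $\Gamma$. By Lagrange interpolation, $h$ is a polynomial in $\mu$ with coefficients holomorphic on $\Gamma$. Substituting $P_B$ for $\mu$ gives a loop $h(P_B)$ that commutes with $P_B$. We write $h\dr B$ for $h(P_B)\dr B$. The same polynomial can be applied to any sequence $B_j\to B$. Hence, for every limit fiber $\Lim$ over $p$,
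\begin{equation}\label{inv} B\in\Lim\quad\Longrightarrow\quad h\dr B\in\Lim. \end{equation}

The following two lemmas deal with the real and the non-real singularities of $C_p$, respectively.

\begin{lemma}\label{rellich}
If $\kappa(A)=\kappa(B)$, then $UP_BU^{-1}=P_A$ for some $U$ holomorphic and unitary on $|w|=1$.
\end{lemma}
\begin{proof}
The polynomial solutions of $X(w)P_B(w)=P_A(w)X(w)$ form the kernel of a matrix over $\C[w]$. By the Smith form, this kernel has a basis $X_1,\dots,X_m$ whose values are linearly independent at every $w$, and span all solutions of the equation at $w$ with finitely many exceptions.

Let $|w_0|=1$. By Rellich's theorem \cite[Section II.6]{Kato}, the Hermitian families $w^{-1/2}P_A(w)$ and $w^{-1/2}P_B(w)$ have analytic orthonormal eigenbases on an arc about $w_0$. Their eigenvalue functions agree up to order. So the equation has a continuous unitary solution on this arc. By continuity, its value at $w_0$ lies in the span of the $X_i(w_0)$.

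Thus, for each $w$ on the circle, the $c\in\C^m$ with $\det\sum c_iX_i(w)=0$ form a proper algebraic subset. The union of these subsets is semialgebraic of real dimension at most $2m-1$. Hence some $X=\sum c_iX_i$ is invertible on the whole circle. By \eqref{sym}, $X^*X$ commutes with $P_B$ there. The function $U=X(X^*X)^{-1/2}$ is real analytic on the circle and has the required properties.
\end{proof}

\begin{lemma}\label{complex}
The map $(X,Y)\mapsto\det(\mu I-X-wY)$, from $M_n(\C)^2$ to the affine space of complex polynomials $\mu^n+\cdots$ of total degree $n$ in $w,\mu$, is open.
\end{lemma}
\begin{proof}
The fiber through $(0,0)$ consists of the pairs spanning a space of nilpotent matrices. Charbonnel and Moreau \cite[Theorem 1]{CM} proved that this variety has dimension $3n(n-1)/2$. That number equals $2n^2-n(n+3)/2$, the difference of the dimensions of the source and the target. Scaling $(X,Y)$ permutes the fibers, so by upper semicontinuity of the local fiber dimension no fiber is larger. Remmert's open mapping theorem now applies.
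\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $p=\kappa(A)$ be square-free and let $\Lim=\lim\kappa^{-1}(p_j)$ be a limit fiber over $p$. Choose any $B\in\Lim$, and $B_j\to B$ with $\kappa(B_j)=p_j$. Take $U$ from Lemma~\ref{rellich}, and take $\rho$ so close to $1$ that $U$ is holomorphic and invertible on $\rho\le|w|\le1$.

By Lemma~\ref{complex} there are $X_j\to A$ and $Y_j\to A^*$ such that $N_j=X_j+wY_j$ has characteristic polynomial $\hat p_j$. In general $Y_j\ne X_j^*$. Near $\Gamma$, the functions $N_j$ and $N_j'=UP_{B_j}U^{-1}$ have the same eigenvalues, and both converge to $P_A$, whose eigenvalues are simple there. For large $j$ put
\[ T_j=\sum_\mu\Pi_\mu(N_j)\,\Pi_\mu(N_j'), \]
where $\Pi_\mu$ is the spectral projection for the eigenvalue $\mu$. Then $T_j$ is holomorphic near $\Gamma$, $T_j\to I$, and $T_jN_j'=N_jT_j$. So the loop $T_jU$ is admissible for $B_j$. The matrices $(T_jU)\dr B_j$ lie in $\kappa^{-1}(p_j)$ and converge to $U\dr B=A$. Thus $A\in\Lim$, and Proposition~\ref{limit} applies.
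\end{proof}

In terms of the classical field of values alone, we obtain:

\begin{cor}
Let $\kappa(A)$ be irreducible, and let $F_j$ be fields of values of $n$-by-$n$ matrices converging to $F(A)$ in the Hausdorff metric. Then $F_j=F(A_j)$ for some $A_j\to A$.
\end{cor}
\begin{proof}
Write $F_j=F(B_j)$. The $B_j$ are bounded, and any limit point $B$ has $F(B)=F(A)$. Then $\kappa(B)$ and $\kappa(A)$ have the same largest root for all real $x,y$, so they have a common factor and coincide. Hence $\kappa(B_j)\to\kappa(A)$, and we apply (i).
\end{proof}

For repeated factors, the loops $T_j$ are not available, and we rely on \eqref{inv} instead.

\begin{lemma}\label{local}
Let $\kappa(A)=\kappa(B)=q$ be square-free. If $P_A$ and $P_B$ are holomorphically similar near each point of $|w|<1$, then $A\cong h\dr B$ for some $\rho$ and $h$.
\end{lemma}
\begin{proof}
Guralnick \cite{Gur} proved that holomorphic matrices on a noncompact connected Riemann surface which are locally holomorphically similar are globally so. Thus $RP_BR^{-1}=P_A$ for some $R$ holomorphic and invertible on $|w|<1$. Take $U$ from Lemma~\ref{rellich} and $\rho$ close to $1$. The loop $R^{-1}U$ commutes with $P_B$, which has simple eigenvalues on $\Gamma$. So it has the form $h(P_B)$, and $h\dr B\cong A$.
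\end{proof}

Let $\widetilde C$ be the normalization of $C_q$, a disjoint union of compact Riemann surfaces. A meromorphic function $h$ on $\widetilde C$ is a polynomial in $\mu$ with coefficients rational in $w$, unique modulo $\hat q$. So $h(P_B)$ is a well defined rational matrix function for $B\in\kappa^{-1}(p)$. We call $B$ \textit{split} if, for every $w_0$ with $|w_0|<1$,
\begin{equation}\label{split} h(P_B)\text{ is holomorphic at $w_0$ whenever $h$ has no poles over }w_0. \end{equation}

\begin{lemma}\label{exists}
Every limit fiber contains a split matrix.
\end{lemma}
\begin{proof}
Take $B\in\Lim$. Let $\Hol$ be the principal ideal domain of functions holomorphic on $|w|\le\rho$, and let $\widetilde\Hol$ be the ring of functions holomorphic on the part of $\widetilde C$ over this disk. Lagrange interpolation gives $\Delta\widetilde\Hol\subset\Hol[\mu]$. The ring $\widetilde\Hol$ acts on meromorphic vectors through $h(P_B)$. With $\Lambda=\Hol^n$ and $\widetilde\Lambda=\widetilde\Hol\Lambda$, we have $\Delta\widetilde\Lambda\subset\Lambda\subset\widetilde\Lambda$.

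The finite-dimensional commutative algebra $\widetilde\Hol/\Delta\widetilde\Hol$ acts on the finite-dimensional space $\widetilde\Lambda/\Delta\widetilde\Lambda$. Its units form a connected commutative linear algebraic group. They span the algebra and, being exponentials, lift to units of $\widetilde\Hol$. By Borel's fixed point theorem, the closure of the orbit of $\Lambda/\Delta\widetilde\Lambda$ in the Grassmannian contains a fixed point. The Zariski and Euclidean closures of an orbit agree. So there are units $h_k\in\widetilde\Hol$ such that $h_k\Lambda$ converges, modulo $\Delta\widetilde\Lambda$, to an $\widetilde\Hol$-module $\Lambda_\infty$.

Let the columns of $Z$ be an $\Hol$-basis of $\Lambda_\infty$; then $Z$ is a loop. Correcting its columns by small elements of a fixed complement of $\Delta\widetilde\Lambda$ in $\widetilde\Lambda$, we get loops $Z_k\to Z$ with $Z_k\Lambda\subset h_k\Lambda$. The codimension of $Z_k\Lambda$ in $\Delta^{-1}\Lambda$ is the number of zeros of $\det(\Delta Z_k)$ in the disk. For large $k$ it therefore equals that of $\Lambda_\infty$, and so that of $h_k\Lambda$. Hence $Z_k\Lambda=h_k\Lambda$, and
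\[ Z_k^{-1}\dr B\cong h_k^{-1}\dr B\in\Lim. \]
Since $\Lambda_\infty$ is an $\widetilde\Hol$-module, $Z^{-1}h(P_B)Z$ is holomorphic for all $h\in\widetilde\Hol$. Thus $Z^{-1}$ is admissible, $Z^{-1}\dr B\in\Lim$, and this matrix satisfies \eqref{split} for $|w_0|\le\rho$. For $\rho<|w_0|<1$ the condition is automatic, because $\Delta(w_0)\ne0$.
\end{proof}

\begin{lemma}\label{structure}
Let $B$ be split and let $\kappa(B)=\prod r_i^{e_i}$ be the factorization into irreducibles. Then $B\cong\bigoplus B^{(i)}$ with $\kappa(B^{(i)})=r_i^{e_i}$. If $e_i=1$ or $r_i$ is rational, then $B^{(i)}\cong B_i\otimes I_{e_i}$ with $B_i$ split.
\end{lemma}
\begin{proof}
First, \eqref{split} holds at every $w_0\in\P^1$. If $|w_0|=1$, then along the circle near $w_0$ the matrices $h(P_B)$ are normal with bounded eigenvalues, so there is no pole. Let $\sigma$ be complex conjugation on $\widetilde C$ and $h^\sigma=\overline{h\circ\sigma}$. The identity $h(P_B)(w)=\bigl(h^\sigma(P_B)(1/\bar w)\bigr)^*$ holds on the circle, hence everywhere, and settles the case $|w_0|>1$.

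Consequently the trivial bundle of rank $n$ on $\P^1$ is the direct image of a torsion-free coherent sheaf $E$ on $\widetilde C$. This is a vector bundle, of rank $e_i$ on the $i$th component. Its endomorphisms are the constant matrices commuting with $P_B(w)$ for all $w$. They form the commutant of $\{B,B^*\}$, which is a $*$-algebra. The components of $\widetilde C$ give central idempotents in it, and so the first assertion.

On a rational component, $E$ is a sum of line bundles. Their degrees are equal, since otherwise the $*$-algebra would have a nonzero nilpotent ideal. So the commutant of $B^{(i)}$ and its adjoint is isomorphic to $M_{e_i}(\C)$, and $B^{(i)}\cong B_i\otimes I_{e_i}$. Finally, direct summands of a split matrix are split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By the last two lemmas we may fix a split matrix $A=\bigoplus A_i\otimes I_{e_i}$ in $\kappa^{-1}(p)$, and any limit fiber $\Lim$ over $p$ contains a split matrix $B=\bigoplus B_i\otimes I_{e_i}$.

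Consider a split matrix with the square-free polynomial $q$. The vector germs at $w_0$ form a torsion-free module of rank one over the product of the local rings of $\widetilde C$ above $w_0$. These are discrete valuation rings, so the module is free. In other words, the pencil is locally similar to multiplication by $\mu$ on that product of rings. Hence Lemma~\ref{local} applies to $\bigoplus A_i$ and $\bigoplus B_i$. The $r_i$ are distinct and irreducible, so the resulting $h$ satisfies $h\dr B_i\cong A_i$ for each $i$. By \eqref{inv}, $A\cong h\dr B\in\Lim$.
\end{proof}

\section{Further observations}\label{section:further}

We first show how a repeated factor of positive genus destroys continuity. As a curve collapses onto a multiple curve, the matrices leave behind a commuting matrix-valued form. This is an elementary counterpart of the way Higgs fields appear in \cite{DEL}.

Let $r\in\Hyp_d$ be smooth. Its roots in $t$ are then simple for real $(x,y)\ne0$ \cite[Proposition 1.1]{LPl}. Let $\ell\in\Hyp_1$ define a line meeting $C_r$ in $d$ distinct real points; $t-cx$ with $c$ large will do. A \textit{test form} is a real form $f$ of degree $2d$, of degree less than $d$ in $t$, which is nonnegative at the real points of $C_r$. The condition on the degree in $t$ can always be met by reduction modulo $r$.

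If $f$ is a small test form, then $r^2-f\in\Hyp_{2d}$. Indeed, for $x^2+y^2=1$ surround the roots of $r$ by disjoint intervals of a fixed length. Then $r^2-f$ is positive at the endpoints and nonpositive at the centers, so it has two roots, counted with multiplicity, in each interval.

Let $\kappa(A)=r^e\ell^m$ and put $M_A(x,y)=xH+yK$. For $\xi=(t,x,y)$ on $C_r$, let $V(\xi)=\ker(tI-M_A(x,y))$. Outside finitely many points of $C_r$, which we disregard, this space has dimension $e$ and depends holomorphically on $\xi$. A \textit{commuting form} for $A$ is a homogeneous polynomial $\Phi(x,y)$ with Hermitian matrix coefficients that commutes with $M_A(x,y)$. For two of them put
\[ \langle\Phi,\Psi\rangle(\xi)=\tr\bigl(\Phi\Psi|_{V(\xi)}\bigr). \]
This function is homogeneous and bounded by $e\|\Phi\|\|\Psi\|$. It thus extends to a holomorphic section of a power of the hyperplane bundle of $C_r$. On a smooth plane curve every such section is the restriction of a form.

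\begin{lemma}\label{higgs}
Let $f$ be a test form, $\epsilon_j\downarrow0$, and $2\le2k\le e$. Suppose that $A_j\to A$ and
\[ \kappa(A_j)=(r^2-\epsilon_j^2f)^k\,r^{e-2k}\ell^m. \]
Then $A$ has a commuting form $\Phi$ of degree $d+1$ such that, for real $\xi$, the eigenvalues of $\Phi^2|_{V(\xi)}$ are $(f\ell^2)(\xi)$, repeated $2k$ times, and $e-2k$ zeros.
\end{lemma}
\begin{proof}
Substitute $M_{A_j}(x,y)$ for $t$ in $\epsilon_j^{-1}r\ell$. The result is a commuting form $\Phi_j$ for $A_j$. For real $x,y$, the matrix $\Phi_j^2$ acts on an eigenvector of $M_{A_j}$ as the value of $f\ell^2$ if the eigenvalue is a root of $r^2-\epsilon_j^2f$, and as zero if it is a root of $r\ell$. Being Hermitian, the $\Phi_j$ are therefore bounded on $x^2+y^2=1$. Let $\Phi$ be the limit of a subsequence. For real $\xi$ with $\ell(\xi)\ne0$, exactly $e$ eigenvalues of $M_{A_j}(x,y)$ tend to $t$, of which $2k$ come from the first factor, and the corresponding spectral subspace tends to $V(\xi)$.
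\end{proof}

\begin{thm}\label{nostrong}
Let $r=\kappa(B)$ be smooth of degree $d\ge3$, let $e\ge2$, and let $D$ be the scalar matrix with $\kappa(D)=\ell^m$, $m\ge0$. Then $\kappa$ is not open at $A=(B\otimes I_e)\oplus D$. In particular, strong continuity fails somewhere on $\Hyp_n$ for every $n\ge6$.
\end{thm}
\begin{proof}
By \cite[Theorem 1.1]{BSV}, on a real irreducible nondegenerate projective variety with Zariski dense real points, all nonnegative quadratic forms are sums of squares only if the variety has minimal degree. Curves of minimal degree are rational. Applying this to the $d$th Veronese image of $C_r$, we get a test form $f$ which is not a sum of squares of real forms modulo $r$.

If $\kappa$ were open at $A$, Lemma~\ref{higgs} with $k=1$ would give a commuting form $\Phi$. Let $X_a$ run over an orthonormal basis of the Hermitian $e$-by-$e$ matrices. The constant commuting forms $\Psi_a=(I\otimes X_a)\oplus0$ restrict to an orthonormal basis of the Hermitian operators on $V(\xi)$. So at real points
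\[ 2f\ell^2=\sum_a\langle\Phi,\Psi_a\rangle^2. \]
Each $\langle\Phi,\Psi_a\rangle$ is real at real points, so it is represented by a real form, and it must vanish at the $d$ points where $\ell=0$. It is thus divisible by $\ell$ modulo $r$, and $f$ is a sum of squares, a contradiction.
\end{proof}

To rule out every $A$ in a fiber we need many test forms at once. Nonnegative functions with only real zeros were used by Scheiderer \cite{Sch} to obstruct sums of squares on curves; here their degree has to be exactly $2d$.

\begin{lemma}\label{forms}
Let $d\ge3$ and $g=(d-1)(d-2)/2$. There are a smooth $r\in\Hyp_d$ and test forms $f_1,\dots,f_{2^g}$ which have only real zeros on $C_r$, and such that no product $f_if_l$ with $i\ne l$ is the square of a complex form modulo $r$.
\end{lemma}
\begin{proof}
Let $r_0=\ell_1\cdots\ell_d$, where the $\ell_a\in\Hyp_1$ define distinct lines, no three concurrent. For $a<b$ fix a real vector $\xi_{ab}$ representing the node $\ell_a=\ell_b=0$. Given signs $\sigma=(\sigma_{ab})_{a<b}$, choose real binary forms $\phi_a(x,y)$ of degree $d$ with
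\[ \phi_a(\xi_{ab})=1,\qquad\phi_b(\xi_{ab})=\sigma_{ab}\qquad(a<b). \]
Add to $\phi_a$ a large multiple of a form with $d$ simple real zeros that include the $d-1$ nodes on the $a$th line. Then $\phi_a$ has $d$ simple real zeros on that line, none of them a node.

The $\phi_a^2$ agree at the nodes, so some real form $f^\sigma_0$ of degree $2d$ restricts to $\phi_a^2$ on the $a$th line for every $a$. Indeed, once the first $a-1$ lines are matched, the discrepancy on the next is divisible by $\ell_1\cdots\ell_{a-1}$.

Suppose that $f_0^\sigma f_0^{\sigma'}\equiv\tau^2\pmod{r_0}$. Then $\tau=\eta_a\phi_a\phi_a'$ on the $a$th line, with $\eta_a=\pm1$, and hence $\sigma_{ab}\sigma'_{ab}=\eta_a\eta_b$. Modulo sign patterns of the form $(\eta_a\eta_b)$ there are $2^{\binom d2-(d-1)}=2^g$ classes. Keep one $\sigma$ from each class.

Now we deform. For $(r,f)$ near $(r_0,f_0^\sigma)$, in an affine chart at each of the $d^2$ zeros of $f_0^\sigma$, the restriction of $f$ to the real curve $r=0$ has a nondegenerate local minimum. The $d^2$ minimum values are smooth functions of $(r,f)$. At $(r_0,f_0^\sigma)$ their derivatives in $f$ are the evaluations at the $d^2$ zeros. These are linearly independent: a zero is separated from the others by the product of the other $d-1$ lines, of $d-1$ linear forms in $x,y$, and of $x^2+y^2$.

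By the implicit function theorem, for $r$ near $r_0$ there is $f_r^\sigma$, tending to $f_0^\sigma$ as $r\to r_0$, for which all these minima are zero. It is positive on the rest of the real curve by continuity. Take $r\in\Hyp_d$ smooth. Then $f_r^\sigma$ has $d^2$ real double zeros on $C_r$, and by B\'ezout's theorem no others.

Finally, suppose that $f_r^\sigma f_r^{\sigma'}\equiv\tau_r^2\pmod r$ along a sequence $r\to r_0$, with $\tau_r$ of degree less than $d$ in $t$. If the $\tau_r$ were unbounded, a normalized limit would be a nonzero form of degree less than $d$ in $t$ whose square is divisible by $r_0$. This is impossible, as $r_0$ is square-free. So we may pass to the limit, and find that $\sigma$ and $\sigma'$ are in the same class. Thus any smooth $r$ close enough to $r_0$ will do, with the $f_r^\sigma$ reduced modulo $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
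Take $r$ and $f_i$ from Lemma~\ref{forms}. Let $\chi_i\ge0$ be small $C^\infty$ functions on $\R$ whose positivity sets are pairwise disjoint and all accumulate at $0$. Put
\begin{equation}\label{family} p_s=\Bigl(r^2-\sum_i\chi_i(s)f_i\Bigr)\ell^{n-2d}. \end{equation}
Let $A(s)$ be as in the theorem. For each $i$, Lemma~\ref{higgs} with $e=2k$ gives a commuting form $\Phi_i$ for $A(0)$ such that $\Phi_i^2=f_i\ell^2I$ on $V(\xi)$ for real $\xi$.

Let $i\ne l$ and $\tau=\langle\Phi_i,\Phi_l\rangle$. At real points,
\[ \tau^2\le4k^2f_if_l\ell^4. \]
The meromorphic function $\tau^2/(f_if_l\ell^4)$ on $C_r$ can have poles only at real points, and it is bounded along the real curve. So it is constant. If the constant were nonzero, $\tau/\ell^2$ would be holomorphic, and $f_if_l$ would be the square of a form modulo $r$. Hence $\tau=0$.

At a general real point, the $\Phi_i$ therefore restrict to $2^g$ nonzero, pairwise orthogonal Hermitian operators on a space of dimension $2k$. It follows that $2^g\le4k^2$. Since $g\ge3$, this excludes $k=1$.
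\end{proof}

The same proof applies to a polynomial family in two small parameters, given by \eqref{family} with $\chi_i=\prod_{l\ne i}(s_1-ls_2)^2$. If $\kappa$ were open at some $A\in\kappa^{-1}(p_0)$, we could choose $A(s)\in\kappa^{-1}(p_s)$ tending to $A$. So weak continuity fails at $p_0$ for every $n\ge8$.

It remains to show that the sizes $6$ and $8$ are the smallest possible. For this we use one more way of moving in a fiber, a Darboux transformation. Let $(w_0,\mu_0)$ be a point of the curve with $|w_0|\le1$, and let $P_B(w_0)v=\mu_0v$ with $\|v\|=1$. Relative to $\C v\oplus v^\perp$, write
\begin{equation}\label{darboux}
B=\begin{bmatrix}\alpha&\beta^*\\-w_0\beta&B_1\end{bmatrix},\qquad\text{and put}\qquad B[w_0,v]=\begin{bmatrix}\alpha&-w_0\beta^*\\ \beta&B_1\end{bmatrix}.
\end{equation}
If $|w_0|=1$, then $B[w_0,v]\cong B$. If $|w_0|<1$, a direct computation gives
\begin{equation}\label{blaschke}
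P_{B[w_0,v]}=UP_BU^{-1},\qquad U=\diag\Bigl(\frac{w-w_0}{1-\bar w_0w},\,I\Bigr).
\end{equation}
So the transformation preserves $\kappa$. It is continuous in $B$, $w_0$ and $v$, and depends on $v$ only through $\C v$.

Suppose that $B_j\to B$, where $\kappa(B_j)=p_j$ and $\Lim=\lim\kappa^{-1}(p_j)$. Then $B[w_0,v]\in\Lim$ whenever $v$ is a limit of eigenvectors of $P_{B_j}(w_j)$, with $|w_j|\le1$ and $w_j\to w_0$. The dimension of an eigenspace is at most the order of vanishing of the determinant at the corresponding point of the plane. Since $p_j$ is smooth, the eigenspaces of $P_{B_j}$ are therefore lines, and they vary continuously along $C_{p_j}$.

\begin{thm}\label{five}
For $n\le5$, the map $\kappa$ is open.
\end{thm}
\begin{proof}
By Theorem~\ref{main}(i) we may assume that $p$ has a repeated factor. We show that every limit fiber $\Lim$ over $p$ is the whole fiber.

Shapiro \cite{Sha} proved that a unitarily irreducible matrix of size at most $5$ has a square-free Kippenhahn polynomial. Decompose $A\in\kappa^{-1}(p)$ into unitarily irreducible blocks. At most one has size greater than $2$. Each of the others has an irreducible polynomial of degree at most $2$, and is determined by it up to unitary similarity. Hence
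\[ A\cong D\oplus A',\qquad\kappa(A')=q, \]
where $D$ is a fixed sum of such small blocks with $\kappa(D)=p/q$. Note that $h\dr D\cong D$ for every $h$.

The form $q$ has at most one nonlinear irreducible factor. Its degree is at most $3$, so its curve has no non-real singular points. Also, two real lines meet in a real point. Thus a singular point $X=(w_0,\mu_0)$ of $C_q$ with $|w_0|<1$ lies on the nonlinear component and on exactly one line $\mu=a(w)$. Non-real intersections come in conjugate pairs. So, if $\hat q=(\mu-a)\hat q_1$, then $w_0$ is a simple zero of $\hat q_1(w,a(w))$, and its only zero in $|w|<1$. Call such points $X$ \textit{nodes}, and consider the spectral projection
\[ Q_A(w)=\hat q_1(w,P_A(w))\big/\hat q_1(w,a(w)) \]
for the eigenvalue $a(w)$. We say that $A$ is \textit{coupled} at $X$ if $Q_A$ has a pole at $w_0$, that is, if $\hat q_1(w_0,P_A(w_0))\ne0$. Otherwise $Q_A$ is holomorphic in the disk and an orthogonal projection on its boundary, so it is a constant orthogonal projection.

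The matrix $D$ is never coupled. The matrix $A'$ is coupled at $X$ exactly when $\mu_0$ has geometric multiplicity one in $P_{A'}(w_0)$. So if $A'$ is coupled at all nodes, then $P_{A'}$ is nonderogatory on $|w|<1$, and is locally holomorphically similar to the companion matrix of $\hat q$. By Lemma~\ref{local} and \eqref{inv}, if $\Lim$ contains one matrix coupled at all nodes, then it contains every such matrix. It remains to prove that these matrices are dense in the fiber, and that $\Lim$ contains one.

\textit{Density.} If $A'$ is not coupled at $X$, then $A'\cong[c]\oplus A''$, where $c+w\bar c=a(w)$. Let $v$ be an eigenvector of $P_{A''}(w_0)$ for $\mu_0$. The loop
\[ G_\delta=\begin{bmatrix}1&0\\ \delta v/(w-w_0)&I\end{bmatrix} \]
is admissible, since $(a-P_{A''})v$ vanishes at $w_0$. For $\delta\ne0$ the function $G_\delta Q_{A'}G_\delta^{-1}$ has a pole at $w_0$. So $G_\delta\dr A'$ is coupled at $X$, and it tends to $A'$ as $\delta\to0$. Coupling is an open condition, so the nodes can be treated one after another.

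\textit{Existence.} Let $B=\lim B_j\in\Lim$ be uncoupled at $X$, so that $Q=Q_B$ is constant. Let $\Sigma_j$ be the part of $C_{p_j}$ over $|w|\le\rho$. For large $j$, its points over $\Gamma$ fall into two groups: those close to the line $\mu=a(w)$, and those close to the other components of $C_q$.

Some connected component of $\Sigma_j$ meets both groups when $j$ is large. Otherwise $\hat p_j$ would be a product of two monic polynomials in $\mu$, with coefficients holomorphic in the disk, one for each group, whose resultant has no zeros. On $\Gamma$ these factors converge to $(\mu-a)^e$ and $\hat p/(\mu-a)^e$, where $e$ is the multiplicity of the line in $p$. The resultant of the limits vanishes at $w_0$ and not on $\Gamma$, which contradicts the argument principle.

For a unit eigenvector $v_j$ of $P_{B_j}$, the norm $\|Qv_j\|$ is close to $1$ on the first group and close to $0$ on the second. So $\|Qv_j\|^2=1/2$ somewhere on $\Sigma_j$. Along a subsequence we get an eigenvector $v$ of $P_B$ with $\|Qv\|^2=1/2$. Since $(P_B-a)Q=0$ and $\hat q_1(w,P_B)(I-Q)=0$, it belongs to the point $X$. Thus $\widetilde B=B[w_0,v]\in\Lim$. As $v$ is not an eigenvector of $Q$, the function $Q_{\widetilde B}=UQU^{-1}$, with $U$ from \eqref{blaschke}, has a pole at $w_0$. So $\widetilde B$ is coupled at $X$.

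No coupling at another node is lost. Indeed, let primes refer to the line through that node, and suppose that $Q'_{\widetilde B}$ is constant. Then $Q'_B=U^{-1}Q'_{\widetilde B}U$ has in the disk at most a simple pole at $w_0$, and the range of its residue lies in $\C v$. But $(P_B-a')Q_B'=0$ and $a'(w_0)\ne\mu_0$, so the residue is zero and $B$ was uncoupled there as well. Repeating the step, we reach a matrix in $\Lim$ coupled at all nodes.
\end{proof}

\begin{thm}\label{seven}
For $n\le7$, the map $\kappa^{-1}$ is weakly continuous on $\Hyp_n$.
\end{thm}
\begin{proof}
Lines, conics and singular irreducible cubics are rational. By Theorem~\ref{main}(ii), we need only consider $p=r^2$ and $p=r^2\ell$, where $r$ is a smooth cubic and $\ell\in\Hyp_1$ is now arbitrary. Every matrix with polynomial $r^2$ is unitarily similar to a sum $B_1\oplus B_2$ with $\kappa(B_1)=\kappa(B_2)=r$ \cite{Sha3,Buc}. We will identify the unitary similarity classes in $\kappa^{-1}(r)$ with a circle (cf.\ \cite{Vin}), and show that every limit fiber contains all antipodal pairs.

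Let $\Sigma$ be the part of $C_r$ over $|w|\le1$. Its double is the torus $C_r$, so there is a conformal map $u$ of $\Sigma$ onto an annulus $c\le|u|\le1$. Put $\omega(X)=\log|u(X)|/\log(1/c)$. If $\kappa(B)=r^e$, the eigenspaces of $P_B$ have dimension $e$ at every point of $\Sigma$. They form a holomorphic bundle, which is trivial on a neighborhood of $\Sigma$. Choose a frame $v_1,\dots,v_e$, let $\nu=\|v_1\wedge\dots\wedge v_e\|$, and define
\[ \theta(B)=\frac1{\log(1/c)}\Bigl(\operatorname*{mean}_{|u|=1}\log\nu-\operatorname*{mean}_{|u|=c}\log\nu\Bigr)\in\R/\Z. \]
A change of frame adds a winding number, so $\theta$ is well defined. It is unitarily invariant and additive under direct sums.

Let $X=(w_0,\mu_0)\in\Sigma$ be unramified over $w_0$, and let $v$ be any unit eigenvector at $X$. Then
\begin{equation}\label{shift} \theta(B[w_0,v])=\theta(B)+\omega(X). \end{equation}
This is clear for $X\in\partial\Sigma$. Otherwise, by \eqref{blaschke}, the $Uv_i$ are eigenvectors of the new pencil. Their exterior product has norm $\nu$ on $\partial\Sigma$, a simple zero at $X$, and no other zeros. Dividing it by $u-u(X)$ and applying Jensen's formula gives \eqref{shift}. Similarly, for $e=1$, $|w_0|<\rho$ and $h=u-u(X)$,
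\begin{equation}\label{shift2} \theta(h\dr B)=\theta(B)+\omega(X), \end{equation}
because with $h(P_B)=R^{-1}U$ the new eigenvector $Uv_1$ continues inside $\Gamma$ as $hRv_1$.

Next let $\kappa(A)=\kappa(B)=r$ and $\theta(A)=\theta(B)$. The harmonic extension of $\log(\nu_B/\nu_A)$ from $\partial\Sigma$ is then the logarithm of the modulus of a zero-free holomorphic function. So we may normalize the eigenvectors by $\|v_A\|=\|v_B\|$ on $\partial\Sigma$. Define $T(w)$ by $Tv_B=v_A$ at the three points over a general $w$. It is unitary on $|w|=1$, where the eigenvectors are orthogonal. Both pencils are nonderogatory, so locally $P_A=SP_BS^{-1}$ and $v_A=\phi Sv_B$, with $S$ holomorphic and invertible and $\phi$ holomorphic and zero-free. As $C_r$ is smooth, $\phi$ is locally a polynomial in $\mu$ with holomorphic coefficients. Hence $T=S\phi(P_B)$ is holomorphic and invertible on $|w|\le1$. It is therefore constant, and $A\cong B$.

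Fix a path $X(s)=(w(s),\mu(s))$, $0\le s\le1$, in $\Sigma$ from $|u|=1$ to $|u|=c$, along which $\Delta(w(s))\ne0$. Applying \eqref{darboux} along this path to one $3$-by-$3$ matrix gives a continuous family on which $\theta$ varies continuously and takes all values. It follows that $\theta$ is a homeomorphism from $\kappa^{-1}(r)/{\cong}$ onto $\R/\Z$. By compactness and the uniqueness of irreducible summands, the unordered pair $\{\theta(B_1),\theta(B_2)\}$ depends continuously on the matrix in $\kappa^{-1}(r^2)$.

Now let $\Lim$ be a limit fiber over $p$. By Lemmas~\ref{exists} and~\ref{structure}, it contains $B=B^\circ\oplus D$, where $\kappa(B^\circ)=r^2$ and $D$ is $1$-by-$1$ or absent. Let $Y\subset[0,1]\times\C\P^{n-1}$ be the compact set of pairs $(s,\C v)$ such that $v$ is an eigenvector of $P_B$ at $X(s)$. These vectors lie in the first summand. Let $\{\theta_1,\theta_2\}$ be the pair attached to $B^\circ[w(s),v]$. Put $\Theta(s)=\theta^\circ+\omega(X(s))$, where $\theta^\circ\in\R$ represents $\theta(B^\circ)$. By \eqref{shift}, $\theta_1+\theta_2\equiv\Theta(s)$, so the continuous function
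\[ \gamma=\bigl(\exp(2\pi i\theta_1)+\exp(2\pi i\theta_2)\bigr)\exp(-\pi i\Theta(s)) \]
on $Y$ is real. It vanishes exactly when $\theta_1-\theta_2\equiv1/2$. At $s=0$ and $s=1$ the transformation is a unitary similarity, and $\Theta(1)=\Theta(0)-1$. So $\gamma$ equals a constant $\gamma_0$ for $s=0$, and $-\gamma_0$ for $s=1$.

If $\gamma_0=0$, the pair of $B^\circ$ is already antipodal. Otherwise extend $\gamma$ to a real continuous function on $[0,1]\times\C\P^{n-1}$, and take $B_j\to B$ with $\kappa(B_j)=p_j$. Choose continuous roots $\mu_j(s)$ of $\hat p_j(w(s),\cdot)$ converging uniformly to $\mu(s)$. The corresponding eigenlines of $P_{B_j}$ form continuous paths that approach $Y$ uniformly. For large $j$, $\gamma$ changes sign along the $j$th path, and so has a zero on it. A limit point of these zeros is a point of $Y$ at which $\gamma=0$ and $B[w(s),v]\in\Lim$.

In either case $\Lim$ contains some $B_1\oplus B_2\oplus D$ with $\theta(B_1)-\theta(B_2)\equiv1/2$. By \eqref{inv} and \eqref{shift2}, with $h=1$ on the line if there is one, we may add the same arbitrary number to both values. Thus the matrix with the pair $\{0,1/2\}$ belongs to every limit fiber over $p$, and $\kappa$ is open at it.
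\end{proof}

Theorems~\ref{nostrong} and~\ref{five} give part (iii) of Theorem~\ref{main}, and Theorems~\ref{path} and~\ref{seven} give part (iv). Two questions are not settled here: whether $\kappa$ has a single-valued continuous right inverse on $\Hyp_n$ for $3\le n\le7$, and exactly which forms with repeated factors are points of continuity when $n\ge6$.

\end{document}
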